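\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}

\begin{document}

\title[The Inverse Zeilberger Problem]{The Inverse Zeilberger Problem for Hypergeometric Terms of Given Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creative telescoping produces a linear recurrence from a hypergeometric summand. The inverse problem asks for a summand that produces a given recurrence. We show that it is decidable once a bound on the order of the summand is given. This covers the summands of all series ${}_pF_q$ with $p$ and $q$ bounded. The argument, the parameters and their dependence on the index are unknown, and no genericity is assumed. The main step is a computable bound on the slopes of the parameters.
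\end{abstract}

\maketitle

\section{Introduction}
Given a proper hypergeometric term $F(n,k)$, Zeilberger's algorithm~\cite{Zei91,PWZ} finds a relation
\begin{equation}\label{eq:T}
\ell_r(n)F(n+r,k)+\dots+\ell_0(n)F(n,k)=\Delta(RF),\tag{$\mathcal T$}
\end{equation}
where $\Delta$ is the forward difference in~$k$ and $R$ is a rational function. With $S$ the shift in~$n$, the operator $L=\ell_rS^r+\dots+\ell_0$ is called a \emph{telescoper} of~$F$. It annihilates $\sum_kF(n,k)$ when the boundary terms vanish. If $F$ itself has the form $\Delta(RF)$, it is called \emph{summable}, and every operator is a telescoper.

The \emph{inverse problem} starts from~$L$ and asks for a non-summable term satisfying~\eqref{eq:T}. It is on the list of open problems of Chen and Kauers~\cite{CK17}, who note that no algorithm is known. Petkov\v sek~\cite{Pet18} calls the search for such definite sums the inverse Zeilberger's problem.

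Summands are naturally graded by their \emph{order}. The summand of
\[
{}_pF_{q-1}\!\left(\left.\begin{matrix}\alpha_1n+a_1,\dots,\alpha_pn+a_p\\ \beta_1n+b_1,\dots,\beta_{q-1}n+b_{q-1}\end{matrix}\right|y\right)
\]
has order $\max(p,q)$; the general definition is in \S\ref{sec:kernels}. Fixing the order does not make the problem finite. The \emph{slopes} $\alpha_i,\beta_j$ range over an infinite discrete set, and the degrees of the equations to be solved grow with them. Moreover, for special parameters and arguments, a telescoper can be much smaller than the summand suggests, so that the slopes cannot be read off from~$L$.

\subsection*{Contribution}
We solve the inverse problem for summands of any given order. From $L$ and an integer~$d$, we compute a bound~$E$ such that if $L$ is a telescoper of a non-summable term of order at most~$d$, then it is a telescoper of one whose slopes are at most~$E$. A decision procedure follows. The operator~$L$ is arbitrary. Confluent series, series at argument~1 and resonant parameters are all included.

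The shift in~$n$ is factored into first order contiguity steps. When the slopes are large, this product is long, and we show that a solution of the problem has small degree at half of its intermediate stages. Some short segment of the product can then be repeated indefinitely. Removing copies of this segment lowers the slopes.

We do not bound~$d$ in terms of~$L$. The version of the problem in which the order is also unknown thus remains open (see Section~\ref{sec:further}).

\subsection*{Related work}
Chen and Singer~\cite{CS12} characterized the telescopers of rational functions. Cha, van Hoeij and Levy~\cite{CHL10} solve second order recurrences by comparing their local invariants with those of a table of special functions; the slopes are fixed by the table. Petkov\v sek~\cite{Pet18} finds solutions $\sum_k\prod_i\binom{a_in+b_i}{k}h_k$ with an unknown sequence~$h_k$, and this was extended to other bases with Jim\'enez-Pastor~\cite{JP23}. There, the binomial kernel is part of the input. We know of no earlier decision procedure with unknown slopes, even for ${}_2F_1$.

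The space~$V$ below is that of reduction-based creative telescoping~\cite{CHKL15}, viewed as a module as in~\cite{vH24}. Our bound on poles adapts Abramov's argument for rational solutions~\cite{Abr95}. The use of descending chains of varieties in \S\ref{sec:loops} is borrowed from the theory of polynomial automata~\cite{BDSW17}.

\section{Definitions and Notation}

\subsection{Kernels}\label{sec:kernels}
Hypergeometric terms are identified with their shift quotients. An integer $d\ge1$ is fixed. A \emph{kernel} is a term
\begin{equation}\label{eq:kernel}
H=y^k\,\frac{\Gamma(k+a_1)\dotsm\Gamma(k+a_p)}{\Gamma(k+b_1+1)\dotsm\Gamma(k+b_q+1)},\qquad p,q\le d,\quad y\in\C^*,
\end{equation}
whose \emph{parameters} $a_i,b_j$ lie in $\mathbb Qn+\C$, and such that $n\mapsto n+1$ permutes the~$a_i$ modulo~$\Z$, and likewise the~$b_j$. The two coefficients of a parameter are its \emph{slope} and its \emph{constant}. The slopes lie in $\frac1{d!}\Z$.

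A \emph{term of order at most~$d$} is a product $P(n,k)\,\eta(n)\,H$ of a polynomial, a hypergeometric term in~$n$ and a kernel. The multiplication and reflection formulas put every proper term in this form for some~$d$: a factor $\Gamma(\alpha n+\beta k+\gamma)^{\pm1}$ adds $|\beta|$ to~$p$ or to~$q$, according to the sign of $\pm\beta$. Then $\max(p,q)$ is the usual bound on the order of a telescoper~\cite{MZ05}. There is no loss in considering only proper terms, since a term with a telescoper is proper up to a summable term~\cite{Abr03}.

We write
\[
A=y\prod_i(k+a_i),\quad B=\prod_j(k+b_j),\quad G=A-B,\quad s=\sum_ia_i-\sum_jb_j,
\]
and $\D Q=A\,Q(k+1)-B\,Q(k)$, so that $\Delta(BQH)=(\D Q)H$. A kernel has \emph{type}~I if $p\ne q$ or $y\ne1$. Otherwise it has type~II if $s$ depends on~$n$, and type~III if not. It is \emph{admissible} if no $a_i-b_j$ is a positive integer. It is \emph{regular} if moreover, in type~III, $s\notin\Z_{\le0}$. It is \emph{normal} if it is admissible and, in type~III, $\Re s>d$.

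\subsection{Contiguity}
Two kernels are \emph{contiguous} if they have the same~$y$ and their parameters differ by integers. A \emph{step} replaces $H$ by $(k+c)H$, where $c$ is a parameter. It raises one $a_i$, or lowers one~$b_j$, by~1. Finitely many contiguous kernels can always be obtained by steps from a single admissible one.

For admissible~$H$, let $V$ be the image of $\C(n)[k]H$ in $\C(n,k)H/\Delta(\C(n,k)H)$. Classes are denoted by brackets.

\begin{lemma}\label{lem:V}
The space $V$ is isomorphic to $\C(n)[k]/\D\,\C(n)[k]$. It is the same for all contiguous admissible kernels, and $S$ acts bijectively on it. If $H$ is regular and $D=\deg_kG$, then
\[
\be_H=([H],[kH],\dots,[k^{D-1}H])
\]
is a basis of~$V$. For a step between regular kernels, the change of basis is the matrix of multiplication by $k+c$ modulo~$G$. Its determinant is $\pm G(-c)/\operatorname{lc}G$.
\end{lemma}
\begin{proof}
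Admissibility means that $A(k)$ and $B(k+j)$ are coprime for all $j\ge1$. By Gosper's theorem~\cite[Thm.~5.2.1]{PWZ}, a rational function~$Q$ such that $\D Q$ is a polynomial is then a polynomial. This is the first claim. Next,
\begin{equation}\label{eq:Gc}
G(-a_i)=-\prod_j(b_j-a_i),\qquad G(-b_j)=y\prod_i(a_i-b_j).
\end{equation}
If $(k+c)H$ is admissible, then $G(-c)\ne0$. Every polynomial is then a multiple of $k+c$ modulo $G=\D1$, so the step preserves~$V$. The second claim follows, as $H(n\pm1,k)$ is admissible and contiguous to~$H$. Finally, $\D k^j$ has degree $D+j$. Its leading coefficient is a nonzero constant in type~I and is $s+j$ otherwise. This gives the basis and the matrix.
\end{proof}

A \emph{cluster} consists of all the parameters with a given slope. Let $t=(t_1,\dots,t_g)$ be the distinct slopes. Cluster~$i$ contains $p_i$ of the $a$'s and $q_i$ of the~$b$'s, and we set $\nu_i=p_i-q_i$. These numbers and the type form the \emph{shape} of~$H$. The lattice of \emph{moves} is
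\[
\Lambda=\Z^g\ \text{ in types I and II},\qquad \Lambda=\{\beta\in\Z^g:\textstyle\sum\nu_i\beta_i=0\}\ \text{ in type III}.
\]
It contains $d!\,t$. Norms of vectors are maximum norms. We fix an integer~$C_0$ such that, for all shapes, every point of $\mathbb R\Lambda$ is within $C_0-1$ of~$\Lambda$.

For $\beta\in\Lambda$, the kernel $H^\beta$ is obtained by adding $\beta_i$ to the parameters of cluster~$i$. If $H$ is normal, so is $H^\beta$, and they are joined by steps and inverse steps through regular kernels. Indeed, a cluster is translated by~$1$ by raising its $b$'s and then its~$a$'s, and by~$-1$ in the reverse way. It suffices to perform first the unit translations that increase~$s$.

\subsection{The Equation to be Solved}
Let $L\in\overline{\mathbb Q}(n)[S]$ be nonzero. Since $S$ is bijective on~$V$, left factors~$S$ can be removed from~$L$. We assume that what remains has order $r\ge1$, as otherwise there is no solution. Let $\bL\in\mathrm{GL}_r(\overline{\mathbb Q}(n))$ be its companion matrix. An admissible kernel \emph{carries}~$L$ if there are $h\in\C(n)^*$ and a nonzero row vector $\bw\in V^r$ with
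\begin{equation}\label{eq:main}
S\bw=h\,\bw\,\bL.
\end{equation}
If $L(\eta u)=0$ with $0\ne u\in V$, then $\bw=\eta^{-1}(S^i(\eta u))_{0\le i<r}$ solves~\eqref{eq:main} with $h=\eta(n)/\eta(n+1)$, and every nonzero solution arises in this way. Thus $L$ is a telescoper of a non-summable term of order at most~$d$ if and only if some kernel carries~$L$.

For regular $H$, write $S\be_H=\be_H\bT$ and $\bw=\be_H\bP$. Then~\eqref{eq:main} reads
\begin{equation}\label{eq:matrix}
\bT(n)\,\bP(n+1)=h(n)\,\bP(n)\,\bL(n).
\end{equation}
The \emph{height} of a nonzero matrix over $\C(n)$ is the least degree of a nonzero polynomial matrix proportional to it. The height of~$\bw$ \emph{at}~$H$ is that of~$\bP$.

\begin{lemma}\label{lem:normal}
If a kernel carries~$L$, then so does a normal kernel whose constants have real parts in $[-2d,2d+1]$, and whose slopes are the same or are all zero.
\end{lemma}
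\begin{proof}
Take the contiguous kernel whose constants have real parts in $[0,1)$. It is admissible, so only type~III needs attention, and there $\Re s\ge-d$, with strict inequality. If some class modulo~$\Z$ contains unequal numbers of $a$'s and $b$'s, translating it by $\pm2d$ gives $\Re s>d$.

Otherwise $H$ is a rational function. Then $V$ lies in the space with basis the $[(k+c)^{-j}]$, where $1\le j\le d$ and $c$ runs over the parameters modulo~$\Z$. As $S$ permutes this basis, that space is a direct sum of stable lines. A projection of~$\bw$ on one of them shows that the kernel $1/\Gamma(k+1)$, for which $V=\C(n)$, carries~$L$.
\end{proof}

\subsection{Formal Solutions}
Let $\F=\C((n^{-1/N}))$, with $N$ sufficiently divisible. A \emph{symbol} is an expression $\Phi=n^{\phi n}e^{Q(n)}n^\rho$, where $Q$ is a combination of powers $n^\epsilon$ with $0<\epsilon\le1$. Its \emph{exponent} is $\Re\rho$. A nonzero vector $\Phi v$, with $v$ over $\F[\log n]$, has exponent $\Re\rho+\deg v$, logarithms being ignored. For instance, $\Gamma(wn+c)$ has exponent $\Re c-1/2$ for every integer $w\ne0$.

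An invertible system $Z(n+1)=Z(n)\mathbf M(n)$ over $\C(n)$ has a fundamental matrix whose rows are of this form, and all formal solutions are linear combinations of its rows with constant coefficients~\cite[Ch.~6]{vdPS}. For a companion matrix over $\overline{\mathbb Q}(n)$, the symbols and exponents of a fundamental matrix are computable~\cite{WZ85}.

\section{Main result}
\begin{theorem}\label{thm:main}
Let $L\in\overline{\mathbb Q}(n)[S]$ be a nonzero operator and let $d\ge1$.
\begin{enumerate}
\item One can compute an integer $E$ with the following property. If $L$ is a telescoper of a non-summable term of order at most~$d$, then it is a telescoper of such a term whose slopes lie in $[-E,E]$.
\item One can decide whether $L$ is a telescoper of a non-summable term of order at most~$d$ with complex coefficients. If it is, one can compute such a term with algebraic coefficients.
\end{enumerate}
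\end{theorem}

\section{Examples}
\subsection{Delannoy Numbers}
Up to a factor free of~$k$, the term $\binom nk\binom{n+k}k$ is the kernel with $y=-1$, $(a_1,a_2)=(-n,n+1)$ and $b_1=b_2=0$. It has type~I and three clusters, of slopes $-1,0,1$. Here $G=-2k^2-k+n(n+1)$, so $V$ has dimension~2. The telescoper $(n+2)S^2-3(2n+3)S+n+1$ describes all of~$V$, and $\bP$ is an invertible matrix.

\subsection{Franel Numbers}
The term $\binom nk^3$ has $y=-1$, $a_i=-n$ and $b_j=0$, with $p=q=3$. Now $V$ has dimension~3, whereas the telescoper
\[
(n+2)^2S^2-(7n^2+21n+16)S-8(n+1)^2
\]
has order~2. The entries of~$\bw$ span a proper submodule of~$V$. The theorem accounts for all such drops of the order, without classifying them.

\subsection{Unbounded Slopes}
For positive integers $\alpha,\beta,\gamma$ with $\gamma<\alpha+\beta$, the terms
\[
\binom{\alpha n}{k}\binom{\beta n}{\gamma n-k}\Big/\binom{(\alpha+\beta)n}{\gamma n}
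\]
have order~2 and type~II. They are not summable, and they all have the telescoper $S-1$, by the Chu--Vandermonde identity. Thus the slopes cannot be bounded for all solutions. This is why the proof replaces one kernel by another.

\section{Proof of the main result}
A quantity is called \emph{bounded} when its absolute value is at most a number that can be computed from $L$ and~$d$. The point is that such bounds do not depend on the slopes or on~$y$.

We first split $V$ at $n=\infty$ and bound its exponents. This bounds the height of~$\bw$ at many kernels between $H(n,k)$ and $H(n+1,k)$. A recurrence argument then yields a move along which the height stays bounded forever, and that move is subtracted from the slopes.

\subsection{Decomposition at Infinity}\label{sec:regions}
Let $H$ be normal. In this subsection the constants may lie in a field $K\supset\C$, provided that their differences within a cluster are complex numbers, as is $s$ in type~III. We put $\F=K((n^{-1/N}))$, valued by the degree in~$n$, and write $o(1)$ for terms of negative degree.

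Set $\nu=p-q$ and $Y(z)=y\prod_i(z+t_i)^{\nu_i}$. Choose a parameter~$c_i$ in cluster~$i$ and let $x=k+c_i$. For $\deg x<1$,
\begin{equation}\label{eq:local}
\frac AB=y_i\,n^{\nu-\nu_i}\,\frac{A_i(x)}{B_i(x)}\,(1+o(1)),\qquad y_i=y\prod_{l\ne i}(t_l-t_i)^{\nu_l},
\end{equation}
where $A_i,B_i\in\C[x]$ are monic of degrees $p_i,q_i$. When $\nu_i=0$, let $s_i\in\C$ be the sum of the $a$'s minus the sum of the $b+1$ over cluster~$i$.

Table~\ref{tab:regions} lists pairwise disjoint \emph{regions}~$\Omega$ of the $k$-line. Each has a coordinate $\tau=(k-k_*)/n^\theta$. It is the disc $\deg\tau\le0$, except in case~(d), where it is the circle $\deg\tau=0$. Let $\mathcal O(\Omega)$ be the completion of $\F[\tau]$, or of $\F[\tau^{\pm1}]$ in case~(d), for the Gauss valuation. Expansions of rational functions of~$\tau$ are also taken for this valuation. We put $V_\Omega=\mathcal O(\Omega)/\D\,\mathcal O(\Omega)$.

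\begin{table}[t]
\begin{small}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{clcccc}
 & One region for each & $k_*$ & $\theta$ & $H_0(\tau)$ & $\dim V_\Omega$\\ \hline
(a) & $i$ with $(\nu,\nu_i,y_i)\ne(0,0,1)$ & $-c_i$ & $0$ & & see proof\\
(b) & root $k_*$ of $G$ as below & $k_*$ & $\frac{\nu_i-\nu}{2\nu_i}$ & $e^{\kappa\tau^2}$ & $1$\\
(c) & zero $z$ of $Y-1$, of order $\mu$ & $zn$ or $-c_i$ & $\frac\mu{\mu+1}$ & $\tau^{s_i}e^{\kappa\tau^{\mu+1}}$ & $q_i+\mu$\\
(d) & zero of $Y-1$ at $\infty$, of order $\mu\ge2$ & $0$ & $\frac\mu{\mu-1}$ & $\tau^{s-p}e^{\kappa\tau^{1-\mu}}$ & $\mu-1$\\
(e) & (a single region, if $Y=1$) & $0$ & $1$ & $\prod_i(\tau+t_i)^{s_i}$ & $p-1$
\end{tabular}
\end{small}
\medskip
\caption{The regions. Case~(b) occurs when $0<\nu/\nu_i<1$, for the $|\nu_i|$ roots with $\deg(k_*+c_i)=2\theta$. Cases (c) and~(d) require $\nu=0$ and $Y\ne1$. In~(c), $k_*=-c_i$ if $z=-t_i$ for some~$i$; otherwise $k_*=zn$, and $s_i,q_i$ stand for~0. The numbers $\kappa\ne0$ depend only on $y$, the slopes and the region.}
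\label{tab:regions}
\end{table}

\begin{lemma}\label{lem:split}
The natural map $\F\otimes V\to\bigoplus_\Omega V_\Omega$ is an isomorphism. The residue space of~$V_\Omega$, for the quotient valuation, is the cokernel of an operator~$\bar\D$ with complex coefficients.
\end{lemma}
\begin{proof}
Let $\bar\D$ be the reduction of~$\D$ after scaling. In case~(a), by~\eqref{eq:local}, $\bar\D Q$ is $y_iA_iQ(\tau+1)$ if $\nu>\nu_i$, is $-B_iQ$ if $\nu<\nu_i$, and is the sum of both if $\nu=\nu_i$. Its cokernel has dimension $p_i$, $q_i$ and $\max(p_i,q_i)$ respectively.

In the other cases, expanding $A(k)/B(k+1)$ gives
\begin{equation}\label{eq:model}
\frac{H(k+1)}{H(k)}=1+n^{-\theta}\Big(\frac{H_0'}{H_0}+o(1)\Big),\qquad\text{whence}\quad \bar\D Q=\frac{(\bar BQH_0)'}{H_0}.
\end{equation}
Here the reduction $\bar B$ of $B$ is $1$, $\tau^{q_i}$, $\tau^q$ and $\prod(\tau+t_i)^{q_i}$ in cases (b) to~(e). In (b), (c) and~(e), $\bar\D$ raises the degree by the number in the last column of the table; in~(e) this uses $s\notin\Z_{\le0}$. In~(d), it expresses each power~$\tau^l$ as a multiple of $\tau^{l+\mu-1}$, so that any $\mu-1$ consecutive large powers form a basis of the cokernel.

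In all cases $\bar\D$ is injective. By successive approximation, $\D$ has closed image and $V_\Omega$ has residue space $\operatorname{coker}\bar\D$.

The dimensions add up to~$D$. Indeed, if $\nu>0$ then cluster~$i$ accounts for~$p_i$ through (a) and~(b), and if $\nu<0$ it accounts for~$q_i$. If $\nu=0$ and $Y\ne1$, then (a) and~(c) count the zeros of the polynomial $(Y-1)\prod(z+t_i)^{q_i}$. Its degree is $p-\mu$, where $\mu\ge0$ is the order of $Y-1$ at infinity, and (d) supplies the rest.

It remains to see that the image is dense. Polynomials are dense in the product of the $\mathcal O(\Omega)$ over disjoint discs. If (d) occurs, consider the polynomials $k^j\prod(k-k_*)^l$ with $0\le j\le\mu-2$, the product being over the discs, scaled to have degree~0 on the circle. As $l\to\infty$, they tend to~0 on the discs, and their reductions form a basis of the cokernel for the circle. They can thus be used to correct the component in~(d).
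\end{proof}

We now describe a move $\beta\in\Lambda$ on~$V_\Omega$. In cases (a) to~(d), let $\delta=\beta_i$ if $\Omega$ contains cluster~$i$ (that is, the point $-c_i$), and $\delta=0$ if it contains none. Then $U=H^\beta(k-\delta)/H(k)$ is a unit of $\mathcal O(\Omega)$, and
\begin{equation}\label{eq:move}
[P\,H^\beta]\ \text{ has image }\ P(k-\delta)\,U\ \text{ in }V_\Omega.
\end{equation}
To see this, write $H$ and $UH$ as polynomial multiples of an admissible kernel that differs from~$H$ only in parameters outside~$\Omega$. That kernel defines the same space $V_\Omega$ and the same map from~$V$.

In case~(e), let $U_i=H^\beta(k-\beta_i)/H(k)$. Its poles lie at the clusters other than~$i$. The clusters have distinct reductions $\tau=-t_i$, so the Chinese remainder theorem gives $\chi_i\in\F[\tau]$ of degree at most~0 in~$n$, with sum~1, such that $\chi_i(k-\beta_i)U_i$ is a polynomial and the reduction $\bar\chi_i$ has a multiple zero at $-t_l$ for all $l\ne i$. Then
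\begin{equation}\label{eq:move-e}
[P\,H^\beta]=\Big[\sum_i(\chi_iP)(k-\beta_i)\,U_i\,H\Big].
\end{equation}
Let $\tau^\beta$ be the coordinate attached to~$H^\beta$. Both formulas show that, for $P\in K[\tau]$,
\begin{equation}\label{eq:scalar}
[P(\tau^\beta)H^\beta]\ \text{ has image }\ \kappa'n^{\phi}\,(P(\tau)+o(1))\ \text{ in }V_\Omega,
\end{equation}
where $\kappa'\in\C^*$ and $\phi\in\mathbb Q$ do not depend on~$P$. Indeed, in cases (a) to~(c) each linear factor of~$U$ has a complex leading coefficient, and in (d) and~(e) we have $U=1+o(1)$ and $U_i=1+o(1)$.

\subsection{Exponents}
\begin{proposition}\label{prop:exp}
Let $H$ be a normal kernel whose constants have bounded real parts. The exponents of the formal solutions of $Z(n+1)=Z(n)\bT$ have a bounded upper bound. The determinant of a fundamental matrix has a bounded exponent.
\end{proposition}
\begin{proof}
Replacing $n$ by $d!\,n$ preserves exponents. We may thus assume that $t\in\Lambda$, so that $H(n+1,k)=H^t$.

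By Lemma~\ref{lem:V} and~\eqref{eq:Gc}, $\det\bT$ is a constant multiple of $\Theta(n+1)/\Theta(n)$. Here $\Theta$ is the product of the $\Gamma(a_i-b_j)$ over pairs in distinct clusters, divided by $\Gamma(s)$ in type~II. This proves the second claim.

For the first one, \eqref{eq:move} shows that $S$ acts on each~$V_\Omega$. We claim that there is a symbol~$\Psi$ of bounded exponent such that, for $P\in\C[\tau]$ (or $\C[\tau^{\pm1}]$ in case~(d)),
\begin{equation}\label{eq:S}
S[PH]=\frac{\Psi(n+1)}{\Psi(n)}\,\big[\big(P+n^{-1}(\mathcal EP+o(1))\big)H\big]\quad\text{in }V_\Omega,
\end{equation}
where
\[
\mathcal EP=(\nu-\nu_i)\,\tau P\ \text{ in case (a)},\qquad \mathcal EP=\theta P-\theta\,\frac{(ePH_0)'}{H_0}\ \text{ otherwise}.
\]
Here $e=\tau$ in cases (b) to~(d), and $e=\tau+\sum t_i\bar\chi_i$ in case~(e).

In case~(a), this follows from~\eqref{eq:move}. Each gamma factor outside the cluster is $\Gamma(wn+\tau+c)^{\pm1}$, with $w\ne0$ and $\Re c$ bounded. It contributes to~$U$ its shift quotient at $\tau=0$, multiplied by $1\pm\tau/n+O(n^{-2})$.

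In the other cases, expand each gamma factor $\Gamma(\ell)^{\pm1}$ by Stirling's series. Choose the logarithms so that $\partial_k\log H=n^{-\theta}(H_0'/H_0+o(1))$, as~\eqref{eq:model} allows. Then, up to a constant,
\[
H=\Psi(n)\,H_0(\tau)\,\Big(1+\sum_{\epsilon>0}n^{-\epsilon}R_\epsilon(\tau)\Big)
\]
with rational functions $R_\epsilon$. The coefficient of $\log n$ in $\log\Psi$ is $\sum\pm(\ell-1/2)\deg\ell$. It is free of~$k$, because $\sum\pm\deg\ell=\deg(A/B)=0$. Since $0<\deg\ell\le2$, the exponent of~$\Psi$ is bounded.

In cases (b) to~(d), compose $S$ with the translation of~$k$ by $k_*(n+1)-k_*(n)$. This does not change classes. If $\Omega$ contains a cluster, the translation is by an integer. If not, $B$ is a unit and $\nabla=\partial_k+\partial_k\log H$ is a contraction of $\mathcal O(\Omega)$. The image of~$\D$ is then that of $e^\nabla-1$, which contains the image of $e^{\delta\nabla}-1$ whenever $\deg\delta\le0$. The composition replaces $n$ by $n+1$ and $\tau$ by $\tau(1+1/n)^{-\theta}$, which gives~\eqref{eq:S}. In case~(e), the translations in~\eqref{eq:move-e} add the term $-\sum t_i(\bar\chi_iPH_0)'/H_0$. This proves the claim.

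A formal solution is a linear form $\lambda$ on $\F\otimes V$ that commutes with~$S$. Suppose that its restriction to $V_\Omega$ is nonzero. Write it as $\Phi f$, with the symbol $\Phi$ chosen so that $f$ has a nonzero reduction $\bar f$, with values in $\C[\log n]$. Let $f_0$ be the coefficient of the highest power of $\log n$ in~$\bar f$. It vanishes on the image of~$\bar\D$. Applying $\lambda$ to~\eqref{eq:S} shows that the shift quotient of $\Phi/\Psi$ is $1+(\varrho+o(1))/n$ for some $\varrho\in\C$, and that
\[
f_0\circ\mathcal E=\varrho f_0.
\]

We check that $\Re\varrho$ is bounded. In case~(a), either $\nu=\nu_i$ and $\varrho=0$, or $f_0$ vanishes on the multiples of $A_i$ or of~$B_i$, and then $\varrho/(\nu-\nu_i)$ is a root of that polynomial. In the other cases, suppose that $\varrho\ne\theta$. The identity
\[
(\theta-\varrho)f_0(P)=\theta f_0\big((ePH_0)'/H_0\big)
\]
and~\eqref{eq:model} show that $f_0$ vanishes on the multiples of~$\bar B$. It is therefore a combination of derivatives of order less than~$q_i$ at the clusters contained in~$\Omega$. Let $l$ be the highest order that occurs at one of them, say cluster~$i$. Take $P$ vanishing to order exactly~$l$ there, and to high order at the others. Since $e$ vanishes at each cluster with derivative~1, we get $\theta-\varrho=\theta(l+1+s_i)$.

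Hence $\Phi$ has a bounded exponent. As $k$ has degree at most~2 on every region, the bound on the exponent of $\lambda(\be_H)$ follows by summing over~$\Omega$.
\end{proof}

\subsection{Heights}
\begin{proposition}\label{prop:height}
One can compute an integer $C_1$ with the following property. Let $H$ be as in Lemma~\ref{lem:normal} and let $\bw$ be a nonzero solution of~\eqref{eq:main}. For all $\xi$ in a subset of $[0,1]$ of measure at least $1/2$, the height of $\bw$ at $H^\beta$ is at most~$C_1$ whenever $\beta\in\Lambda$ and $\|\beta-\xi t\|\le C_0$.
\end{proposition}
\begin{proof}
Fix $\xi$ and $\beta$, substitute $n-\xi$ for~$n$, and rename $H^\beta$ as~$H$. Its constants have bounded real parts, and $\bL$ has become $\bL(n-\xi)$. Multiplying $\bw$ by a rational function, which preserves heights, we arrange that
\[
h=h_0\prod_j(n+\zeta_j)^{e_j},\qquad 0<\Re\zeta_j\le1.
\]
Set $\rho_\xi=\sum e_j(\Re\zeta_j-1/2)$. As a function of~$\xi$, this is a sum of sawtooth functions, so its mean over $[0,1]$ is~0. We show that the height of~$\bP$ is at most $C+\rho_\xi$, with $C$ a bounded positive integer. Heights are nonnegative, so Markov's inequality then gives the result with $C_1=2C$.

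\smallskip
\emph{Degree at infinity.} Let $Z$ be a fundamental matrix for~$\bT$. By~\eqref{eq:matrix}, the rows of $Z\bP$ are formal solutions of the system with matrix $h\,\bL(n-\xi)$. Their exponents exceed $\rho_\xi$ by at most a bounded amount. By Cramer's rule and Proposition~\ref{prop:exp}, the same is true of $\deg\bP$. It remains to bound the number of poles of~$\bP$.

\smallskip
\emph{Lattices.} Let $\mathcal O_\zeta$ be the local ring at $n=\zeta$. For an admissible kernel~$H'$ contiguous to~$H$, let $\mathcal L^+(H')$ be the image of $\mathcal O_\zeta[k]H'$ in~$V$. If $H'$ is regular, let $\mathcal L(H')$ be the $\mathcal O_\zeta$-span of $\be_{H'}$. At most one of the leading coefficients of the $\D k^j$ vanishes at~$\zeta$, and it does so to order one. Hence
\[
\mathcal L(H')\subset\mathcal L^+(H')\subset(n-\zeta)^{-1}\mathcal L(H').
\]
A step replaces $\mathcal L^+$ by a submodule whose colength is at most the order of $G(-c)$ at~$\zeta$. Along a sequence of steps, each difference $a_i-b_j$ takes a given value in~\eqref{eq:Gc} at most once, so the total colength is at most~$d^2$. Two regular kernels come by steps from a common admissible one, so
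\begin{equation}\label{eq:distortion}
\mathcal L(H')\subset(n-\zeta)^{-d^2-1}\mathcal L(H)\qquad\text{for all regular }H'.
\end{equation}

Next, let $\Re\zeta\ge0$ and let $N'$ be a positive multiple of~$d!$. Join $H$ to $H^{N't}$ by moves of bounded size that stay near the segment $[0,N't]$, and split them into steps. By Lemma~\ref{lem:V}, a step is invertible over $\mathcal O_\zeta$ unless a nonconstant form $a_i-b_j$, or $s$ in type~II, of an intermediate kernel vanishes at~$\zeta$. Such a form is $\varphi(n)+l$, where $\varphi$ is the corresponding form for~$H$, of slope $w\ne0$, and $l$ is an integer at bounded distance from $\xi'w$ for some $\xi'\ge0$. If it vanishes at~$\zeta$, then $w(\Re\zeta+\xi')$ is bounded. So is $w\xi'$, and so is~$l$. Therefore, outside a set of points~$\zeta$ that has bounded cardinality and does not depend on~$N'$,
\begin{equation}\label{eq:equal}
\mathcal L(H^{N't})=\mathcal L(H).
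\end{equation}

\smallskip
\emph{Poles.} For large $N'$, the matrix $\bP$ has no pole at $\zeta+N'$. The entries of $S^{N'}\bw=\be_{H^{N't}}\bP(n+N')$ then lie in $\mathcal L(H^{N't})$. On the other hand,
\[
S^{N'}\bw=\bw\prod_{l=0}^{N'-1}h(n+l)\,\bL(n-\xi+l),
\]
and the $h(n+l)$ are units at~$\zeta$. The matrices $\bL(n-\xi+l)^{-1}$, $l\ge0$, have altogether a bounded number of poles with $\Re\zeta\ge0$. With \eqref{eq:distortion} and~\eqref{eq:equal}, this bounds the number of poles of~$\bP$ in that half-plane, multiplicities included. The half-plane $\Re\zeta<0$ is treated in the same way with $S^{-N'}$, since the $h(n-l)$ with $l\ge1$ are units there.
\end{proof}

\subsection{Loops}\label{sec:loops}
Fix a shape. Let $\mathcal X$ be the set of expressions~\eqref{eq:kernel} of this shape that satisfy the conditions for being normal, and in which two constants of the same cluster have real parts differing by at most $4d+1$. Here we allow the slopes to be any distinct complex numbers and drop the permutation condition. The set $\mathcal X$ is semi-algebraic and stable under~$\Lambda$. By Lemma~\ref{lem:V}, the change of basis for a given move is, up to a scalar factor, a matrix that is polynomial in $n$, $y$, the slopes and the constants. It is invertible over $\C(n)$ at every point of~$\mathcal X$.

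Let $\mathbb P$ be the projective space of polynomial $D\times r$ matrices of degree at most~$C_1$. We give $\mathcal X\times\mathbb P$ the topology induced by the complex Zariski topology. It is Noetherian.

A \emph{letter} is a move of norm at most $2C_0$, which may or may not bear a mark. A word transports a pair $(H,\bP)$ by performing its moves in turn. For a word $\sv$, let $Z(\sv)\subset\mathcal X\times\mathbb P$ be the set of pairs for which the transported matrix has height at most $C_1$ just before each marked letter. This set is closed. Indeed, each condition says that a certain matrix is proportional over $\C(n)$ to an element of~$\mathbb P$, and projection along~$\mathbb P$ is a closed map.

A \emph{loop} is a word $\su\sv$ such that
\[
\sv\text{ starts with a marked letter},\quad \sv\text{ is a prefix of }\su\sv,\quad |\su|>4C_0,\quad Z(\su\sv)=Z(\sv).
\]
Loops can be recognized by quantifier elimination over the reals~\cite{Tar51}. Transport along~$\su$ maps $Z(\su\sv)$ into $Z(\sv)=Z(\su\sv)$. Consequently, if $\gamma$ is the sum of the moves in~$\su$,
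\begin{equation}\label{eq:pump}
(H,\bP)\in Z(\su\sv)\ \Longrightarrow\ \text{the height at $H^{m\gamma}$ is at most $C_1$ for all $m\ge0$}.
\end{equation}

\begin{lemma}\label{lem:loop}
One can compute an integer $J\ge1$ such that, for every shape, each word of length~$J$ with at least $J/3$ marked letters has a factor that is a loop.
\end{lemma}
\begin{proof}
The property can be tested for each~$J$, and there are finitely many shapes. It suffices to prove that, for a given shape, it holds for all large~$J$.

Otherwise, take counterexamples of increasing lengths, and a weak limit of the empirical distributions of their shifts. This is a shift-invariant probability measure on infinite words. It gives mass at least $1/3$ to the words that start with a marked letter, and mass~0 to the words that start with a loop. By Poincar\'e's recurrence theorem, there is an infinite word that starts with a marked letter, does not start with a loop, and in which every prefix occurs infinitely often.

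The sets $Z(\sv)$ decrease as $\sv$ runs through its prefixes, so they are constant from some nonempty prefix~$\sv$ on. An occurrence of $\sv$ far enough to the right gives a prefix $\su\sv$ that is a loop, a contradiction.
\end{proof}

\subsection{Reduction of the Slopes}
Set $M=(rd)!$.

\begin{proposition}\label{prop:reduce}
Let $H$ be normal, let $\bw$ be a nonzero solution of~\eqref{eq:main}, and let $\gamma\in\Lambda$. If the height of $\bw$ at $H^{m\gamma}$ is at most~$C_1$ for all $m\ge0$, then $L$ is carried by a kernel whose slopes are the entries of $t-M\gamma$.
\end{proposition}
\begin{proof}
Let $m$ be an indeterminate, $K=\C(m)$, and $\mathcal H=H^{m\gamma}$. Lemma~\ref{lem:V} holds over~$K$. It provides a space $V$ over $K(n)$, with commuting shifts $S$ in~$n$ and $S_m$ in~$m$.

\smallskip
\emph{A solution over $K$.} The matrix $\bT(n,m)$ of~$S$ specializes to that of $H^{m\gamma}$ at all but finitely many integers~$m$. Consider the condition that $\bT\bP(n+1)$ and $\bP\bL$ are proportional. It is a system of homogeneous equations on $\bP\in\mathbb P$, with coefficients in $\C[m]$. It has a solution for infinitely many~$m$, hence over~$\overline K$. So~\eqref{eq:main} has a nonzero solution over $\overline K(n)$, for some $h\in\overline K(n)^*$.

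Call two such $h$ equivalent if their ratio is $R(n+1)/R(n)$ with $R$ rational. A class is determined by the leading coefficient of~$h$ and by its divisor on $\overline K/\Z$. Solutions for inequivalent $h$ are linearly independent over $\overline K(n)$, so at most $rd$ classes occur. Extend $m\mapsto m+1$ to an automorphism $\sigma$ of~$\overline K$. The action of $S_m$ shows that $\sigma$ permutes these classes, so $\sigma^M$ fixes each of them.

An element of $\overline K$ fixed by a nontrivial power of~$\sigma$ is constant. Thus the leading coefficient of $h$ lies in~$\C$. Each point $\zeta$ of the divisor satisfies $\sigma^j\zeta=\zeta+l$ for some integers $j>0$ and~$l$, so that $\zeta\in lm/j+\C$. We may therefore take $h\in K(n)$. As~\eqref{eq:main} is linear in~$\bw$, its space $W\subset V^r$ of solutions over $K(n)$ is nonzero. It has finite dimension over~$K$. Writing $\sigma^Mh=h\,R(n+1)/R(n)$ with $R\in K(n)$, we obtain a semilinear bijection $\Sigma=R^{-1}S_m^M$ of~$W$.

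\smallskip
\emph{An eigenvector.} Let $W_0$ be a minimal nonzero $\Sigma$-stable subspace of~$W$. Apply \S\ref{sec:regions} to~$\mathcal H$, and choose a region for which the image of $W_0$ in $V_\Omega^r$ is nonzero. The kernel of this map is stable, so the map is injective. By~\eqref{eq:scalar}, $\Sigma$ adds a fixed number to all degrees in~$V_\Omega^r$. Only finitely many degrees occur in~$W_0$, so this number is~0. The vectors of least degree, together with~0, then form a stable subspace, which must be~$W_0$.

Taking leading terms thus embeds $W_0$ in $(\operatorname{coker}\bar\D)^r$. This space has the form $K\otimes_\C\bar V$, and by~\eqref{eq:scalar}, $\Sigma$ acts on it as $\sigma^M$ times a scalar. The image of $W_0$ is therefore stable under~$\sigma^M$, and its reduced echelon basis has constant entries. Each vector of this basis spans a stable line. So there is a nonzero $\bw_0\in W$ such that $S_m^M\bw_0$ is a multiple of $\bw_0$ by a rational function of $n$ and~$m$. Since $\bL$ is free of~$m$,
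\begin{equation}\label{eq:oblique}
SS_m^{-M}\bw_0=h_1\,\bw_0\,\bL,\qquad h_1\in\C(n,m)^*.
\end{equation}

\smallskip
\emph{Specialization.} Write \eqref{eq:oblique} as an identity between rational multiples of~$\mathcal H$, including the terms in the image of~$\Delta$. Substitute $m=m_0-Mn$, with $m_0\in\C$. Then $\mathcal H$ becomes a kernel $H'$ with slopes $t_i-M\gamma_i$, and $SS_m^{-M}$ becomes~$S$. If a form $a_i-b_j$ or $s$ that depended on~$n$ ceases to do so, then it depends on~$m_0$. Hence, for $m_0$ outside a countable set, $H'$ is regular, the substitution is defined, and neither $h_1$ nor the coordinate matrix of $\bw_0$ becomes zero. So $H'$ carries~$L$.
\end{proof}

\subsection{Conclusion}
Let $E=(M+6)J$. Among the kernels that carry~$L$, take one with $\|t\|$ minimal; this is possible since the slopes lie in $\frac1{d!}\Z$. We may assume that it is as in Lemma~\ref{lem:normal}. Suppose that $\|t\|>E$.

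Let $N_1=\lceil\|t\|\rceil$. For $0\le l\le N_1$, choose $\beta_l\in\Lambda$ within $C_0-1$ of $lt/N_1$. Form the word whose letters are the $\beta_{l+1}-\beta_l$, and mark the $l$th letter when the height of $\bw$ at $H^{\beta_l}$ is at most~$C_1$. We have $\|\beta_l-\xi t\|\le C_0$ for $l\le\xi N_1\le l+1$. By Proposition~\ref{prop:height}, at least half of the letters are marked. As $N_1\ge6J$, some factor of length~$J$ has at least $J/3$ marked letters. By Lemma~\ref{lem:loop}, it contains a loop~$\su\sv$.

Let $\gamma$ be the sum of the moves in~$\su$. By~\eqref{eq:pump}, Proposition~\ref{prop:reduce} applies to the kernel at which the loop starts. Now $\gamma$ is within $2C_0$ of $|\su|\,t/N_1$, and we have $M|\su|\le N_1$ and $\|t\|/N_1\ge1/2$. Therefore
\[
\|t-M\gamma\|\le\Big(1-\frac{M|\su|}{N_1}\Big)\|t\|+2MC_0\le\|t\|-\frac M2\,(|\su|-4C_0)<\|t\|.
\]
This contradicts minimality and proves the first part of Theorem~\ref{thm:main}.

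For the second part, apply Proposition~\ref{prop:height} once more. If some kernel carries~$L$, then there is a normal one with slopes in $[-E,E]$, whose constants have real parts at most $2d+1+E+C_0$ in absolute value, and for which~\eqref{eq:matrix} has a nonzero polynomial solution of degree at most~$C_1$. There are finitely many choices for the shape, the slopes, and the permutations and integer shifts that relate $H(n+1,k)$ to~$H$.

For each choice, write $H$ and $H(n+1,k)$ as polynomial multiples of one admissible kernel. The matrix $\bT$ is determined by reducing polynomials of bounded degree modulo the operator~$\D$ of that kernel. The preimages under~$\D$ have bounded degree in~$k$, since $\Re s$ is bounded in type~III. This is a linear system over $\C(n)$ of bounded size and degree, so it has a solution of bounded degree in~$n$.

The existence of $y$, of the constants, and of $\bP\ne0$ with $\bT\bP(n+1)$ proportional to $\bP\bL$ is now a first order sentence over the reals, with real algebraic coefficients. It can be decided, and when it is true it has a computable algebraic witness~\cite{Tar51}. From the witness we obtain $h$, then $\eta$ with $\eta(n)/\eta(n+1)=h$. The first entry of $\eta\bw$ gives the required term. This completes the proof.\qed

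\section{Terms of Unknown Order}\label{sec:further}
The order of the summand need not be given when there is no drop of the order. Suppose that $L$ has order~$r$ and annihilates $\eta u$, where $u$ generates the module~$V$ of a regular kernel. Then $r\ge D\ge\max(p,q)-1$, so Theorem~\ref{thm:main} with $d=r+1$ finds a summand.

In general, running the algorithm for $d=1,2,\dots$ terminates exactly when $L$ is a telescoper of some non-summable hypergeometric term. By the theorem, the unrestricted problem is decidable if and only if the least possible order of such a term admits a bound computable from~$L$. The Franel numbers show that $V$ can have proper submodules, and our argument does not limit their codimension. We do not know such a bound.

Finally, the constant $J$ is found by an exhaustive search, and we make no claim on the cost of the algorithm.

\end{document}
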